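# An elementary proof that the cohomology of affine Springer fibers for $\mathrm{GL}_d$ depends only on the root valuation datum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goresky, Kottwitz and MacPherson conjectured that the cohomology of an affine Springer fiber depends only on its root valuation datum. Chen's proof for $\mathrm{GL}_d$ uses Ngô's support theorem, stratified Morse theory and equisingularity theory. We give a short proof using only linear algebra and the formal properties of cohomology with compact support. It gives ring isomorphisms, with arbitrary coefficients, in every partial affine flag variety.

## 1. Introduction

Let $\mathcal O=\mathbb C[[\varepsilon]]$, $F=\mathbb C((\varepsilon))$ and $\bar F=\bigcup_n\mathbb C((\varepsilon^{1/n}))$, with $\operatorname{val}\varepsilon=1$. Let $\tau\in\operatorname{Gal}(\bar F/F)$ send $\varepsilon^{1/n}$ to $e^{2\pi i/n}\varepsilon^{1/n}$.

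Let $\gamma\in\mathfrak{gl}_d(\mathcal O)$ be regular semisimple, with eigenvalues $z_1,\dots,z_d\in\bar F$. Its *root valuation datum* consists of the permutation $w$ with $\tau(z_i)=z_{w(i)}$ and the numbers $\operatorname{val}(z_i-z_j)$, up to renumbering.

The *affine Springer fiber* $X_\gamma$ is the space of lattices $L\subset F^d$ with $\gamma L\subset L$. We have $X_\gamma\cong X^0_\gamma\times\mathbb Z$, where $X_\gamma^0$ consists of the lattices of index zero. The algebra $F[\gamma]$ is a product of fields, say $m$ of them. A *translation group* for $\gamma$ is a subgroup $\Lambda\subset F[\gamma]^\times$ that the normalized valuations of these fields map isomorphically onto $\mathbb Z^m$.

**Theorem.** *Let $\gamma,\gamma'\in\mathfrak{gl}_d(\mathcal O)$ be regular semisimple with the same root valuation datum. Let $\Lambda,\Lambda'$ be translation groups for them, and let $A$ be a commutative ring. There are isomorphisms of graded $A$-algebras*
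$$H^*(X_\gamma;A)\cong H^*(X_{\gamma'};A),\qquad H^*(X^0_\gamma;A)\cong H^*(X^0_{\gamma'};A),$$
$$H^*(\Lambda\backslash X_\gamma;A)\cong H^*(\Lambda'\backslash X_{\gamma'};A).$$
*The same holds for the affine Springer fibers in every partial affine flag variety of $\mathrm{GL}_d$.*

We use the classical topology; the $\ell$-adic statements follow by the comparison theorem. The isomorphisms come from local constancy in families (Proposition 6).

Let $C_\gamma$ be an integral rational projective curve whose only singularity has completed local ring $\mathcal O[\gamma]$. Laumon [La] showed that its compactified Jacobian is homeomorphic to $\Lambda\backslash X_\gamma$ for a suitable $\Lambda$. So the Theorem contains both Theorem 1 and Theorem 2 of [Ch]. Laumon's result is needed only for this translation.

### Previous results

The conjecture is stated in [GKM2] for all reductive groups. The homogeneous case rests on the Hessenberg pavings of [GKM1]; see [OY]. For Euler characteristics of compactified Jacobians, it follows from work of Maulik [Ma] and Shende [Sh]. Kivinen and Tsai [KT] give formulas for point counts for $\mathrm{GL}_d$ over finite fields. Bouthier [Bo] proposed a microlocal approach to the general conjecture.

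The only earlier proof for all $\gamma\in\mathfrak{gl}_d(\mathcal O)$ that I know is Chen's [Ch], with $\mathbb Q_\ell$ coefficients. It passes to a versal deformation of $C_\gamma$. It then uses the decomposition theorem, Ngô's support theorem, the Fantechi–Göttsche–van Straten criterion, stratified Morse theory, and Teissier's theorems on discriminants and Whitney conditions.

### What is new

The proof below is new and uses none of those results. Apart from elementary algebra, it needs only the basic formalism of direct images with proper support [KS, Chapters II–III]. It also gives more than [Ch] states: integral and torsion coefficients, the ring structure, and all parahoric types.

We enlarge the problem to spaces of real-indexed lattice filtrations satisfying $\gamma L_a\subset L_{a+s}$. The affine Springer fibers occur at level $s=0$, and the spaces are empty for large $s$. After making $\gamma$ traceless, the top level reduces to smaller $d$. One lemma about nilpotent matrices, used twice, carries local constancy from the top level down to $0$.

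### Sources of the ideas

The enlarged spaces are the generalized affine Springer fibers of [GKM1]. Changing the depth by means of nilpotent elements, and then descending to a centralizer, follows the treatment of orbital integrals by Waldspurger [Wa] and DeBacker [De], and its geometric form due to Tsai [Ts]. The perturbed filtrations resemble the spirals of Lusztig and Yun [LY]. Lemma 1 uses the flag resolutions familiar from Springer theory and [Lu]. Lemma 2 is a Fourier–Sato transform [KS, §3.7] done by hand.

## 2. Good spaces

Fix a connected manifold $S$. A *space over $S$* is a locally compact Hausdorff space $T$ with a continuous map $\pi:T\to S$. Call $T$ **good** if all the sheaves $R^i\pi_!\mathbb Z$ are locally constant. Their stalks $H^i_c(\pi^{-1}(u);\mathbb Z)$ need not be finitely generated.

Locally constant sheaves on $S$ are closed under kernels, cokernels, extensions, direct sums, tensor products and Tor. We use four rules.

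* **(G1)** If $Z\subset T$ is closed and two of $T$, $Z$, $T\setminus Z$ are good, then so is the third.
* **(G2)** Disjoint unions of good spaces are good. So are open and closed subspaces of a good space, and the fiber product over $S$ of two good spaces.
* **(G3)** Let $f:T'\to T$ be a fiber bundle with path-connected structure group, whose fiber is a projective variety. If $T$ is good, then so is $T'$.
* **(G4)** Let $W\to T$ be a complex vector bundle, and let $\varphi:W\to\mathbb C$ be continuous and linear on fibers. Then $W^+=\{\operatorname{Re}\varphi\ge0\}$ is good if and only if $Z=\{t\in T:\varphi|_{W_t}=0\}$ is good.

Rule (G1) is the long exact sequence. Rule (G2) is additivity and the Künneth formula. In (G3), the sheaves $R^jf_!\mathbb Z$ are constant with finitely generated stalks, so the Leray spectral sequence applies.

In (G4), the fibers of $W^+$ over $T\setminus Z$ are closed half-spaces, which have $H_c^*=0$. Over $Z$, the space $W^+$ is the vector bundle $W|_Z$. By base change and the Thom isomorphism, $W^+$ and $Z$ have the same $R\pi_!\mathbb Z$ up to a shift.

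## 3. A lemma on nilpotent endomorphisms, and its dual

Fix $x\in\mathbb R^d$. An $\mathbb R/\mathbb Z$-graded complex vector space $V$ has *type $x$* if it has a homogeneous basis $v_1,\dots,v_d$ with $\deg v_i=x_i \bmod \mathbb Z$.

For $\lambda\in\mathbb R^d$, a *$\lambda$-flag* in $V$ is a filtration of the form
$$\Phi^\mu=\operatorname{span}(v_i:\lambda_i\ge\mu)\qquad(\mu\in\mathbb R)$$
for some such basis. The $\lambda$-flags form a product of partial flag varieties. For an endomorphism $\xi$ with $\xi v_j=\sum_i\xi_{ij}v_i$, put
$$\operatorname{ord}_\Phi\xi=\min\{\lambda_i-\lambda_j:\xi_{ij}\neq0\},\qquad \operatorname{ord}_\Phi0=\infty .$$
Thus $\operatorname{ord}_\Phi\xi\ge c$ means that $\xi\Phi^\mu\subset\Phi^{\mu+c}$ for all $\mu$.

Now let $T$ be a space over $S$, and let $\mathcal V$ be a graded vector bundle on $T$ with fibers of type $x$. For a homogeneous endomorphism $\xi$ of $\mathcal V$, of any fixed degree, define
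$$T_\xi(\lambda,\ge c)=\{(t,\Phi): t\in T,\ \Phi\text{ is a $\lambda$-flag in }\mathcal V_t,\ \operatorname{ord}_\Phi\xi_t\ge c\}.$$
Define $T_\xi(\lambda,>c)$ in the same way. Since the order takes finitely many values, $T_\xi(\lambda,>c)=T_\xi(\lambda,\ge c')$ for $c'$ slightly larger than $c$. These spaces are closed in the bundle of $\lambda$-flags, so they are proper over $T$. They do not change when $(\lambda,c)$ is multiplied by a positive number.

**Lemma 1.** *Suppose that every $\xi_t$ is nilpotent and that $T_\xi(\lambda,>0)$ is good for all $\lambda$. Then $T_\xi(\lambda,>c)$ is good for all $\lambda$ and $c$. In particular, $T=T_\xi(0,>-1)$ is good.*

*Proof.* The group $G=\prod_a\mathrm{GL}(V_a)$ acts on the nilpotent endomorphisms of $V$ of the given degree. Each such endomorphism $\xi_0$ has a homogeneous Jordan basis. So there are finitely many orbits, and the orbit $\Omega$ of $\xi_0$ is determined by the numbers $\dim(\operatorname{im}\xi_0^j)_a$.

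Put $|\Omega|=\sum_{j\ge1}\operatorname{rk}\xi_0^j$, and let $T_\Omega\subset T$ be the locus where $\xi_t$ belongs to $\Omega$. By semicontinuity of ranks, the sets $\bigcup_{|\Omega|\le n}T_\Omega$ form a finite filtration of $T$ by closed subsets. Its successive differences are topological disjoint unions of the $T_\Omega$.

The stabilizer of $\xi_0$ in $G$ is the unit group of a finite-dimensional $\mathbb C$-algebra, so it is path-connected. The map $G\to\Omega$ has local sections. Hence $T_\xi(\lambda,>c)\to T$ restricts over $T_\Omega$ to a fiber bundle with this stabilizer as structure group. Rule (G3) gives:

$(*)$ *If $T_\Omega$ is good, then so is its preimage in every $T_\xi(\lambda,>c)$.*

By (G1) and (G2), it remains to show that every $T_\Omega$ is good. We use induction on $|\Omega|$.

Take $\xi_0\in\Omega$. Choose $\lambda\in\mathbb Z_{\ge0}^d$ so that the subspaces $\operatorname{im}\xi_0^j$, for $j=0,1,\dots$, are the steps $\Phi^j$ of a $\lambda$-flag. At any point $(t,\Phi)$ of $T_\xi(\lambda,>0)$ we have $\xi_t\Phi^j\subset\Phi^{j+1}$, and so
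$$\operatorname{im}\xi_t^j\subset\Phi^j\qquad(j\ge0).$$
If all these inclusions are equalities, then $t\in T_\Omega$. Otherwise $t\in T_{\Omega'}$ with $|\Omega'|<|\Omega|$.

It follows that the proper map $T_\xi(\lambda,>0)\to T$ is bijective over $T_\Omega$, hence a homeomorphism there. The rest of $T_\xi(\lambda,>0)$ is closed and lies over the $T_{\Omega'}$ with $|\Omega'|<|\Omega|$. It is good by induction and $(*)$. Since $T_\xi(\lambda,>0)$ is good, (G1) shows that $T_\Omega$ is good. ∎

**Lemma 2.** *Let $\theta$ be any homogeneous endomorphism of $\mathcal V$. If $T_\theta(\lambda,\ge0)$ is good for all $\lambda$, then $T_\theta(\lambda,\ge-c)$ is good for all $\lambda$ and all $c\ge0$.*

*Proof.* Let $s$ be the degree of $\theta$. Put
$$T'=\{(t,\xi): t\in T,\ \xi\in\operatorname{End}\mathcal V_t\text{ is nilpotent of degree }-s,\ \operatorname{Re}\operatorname{tr}(\xi\theta_t)\ge0\}.$$
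The pullback of $\mathcal V$ to $T'$ has a tautological nilpotent endomorphism $\xi$.

Fix $\lambda$ and $c\ge0$. On the bundle of $\lambda$-flags over $T$, let $W$ be the vector bundle of endomorphisms $\xi$ of degree $-s$ with $\operatorname{ord}_\Phi\xi>c$. These are automatically nilpotent. So $T'_\xi(\lambda,>c)$ is the space $W^+$ of (G4) for the linear form
$$\varphi(\xi)=\operatorname{tr}(\xi\theta_t)=\sum_{i,j}\xi_{ji}\theta_{ij}.$$
This form vanishes on the fiber of $W$ at $(t,\Phi)$ exactly when $\theta_{ij}=0$ for all $i,j$ with $\lambda_j-\lambda_i>c$. That condition says $\operatorname{ord}_\Phi\theta_t\ge-c$. By (G4),
$$T'_\xi(\lambda,>c)\text{ is good}\iff T_\theta(\lambda,\ge-c)\text{ is good}.$$
For $c=0$, this verifies the hypothesis of Lemma 1 for $T'$. The conclusion of Lemma 1 then gives the claim for every $c\ge0$. ∎

## 4. Changing the level

### Admissible families

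Let $E=E_1\times\dots\times E_m$ be a product of finite field extensions of $F$, with $\dim_FE=d$ and ring of integers $\mathcal O_E$. Let $\Sigma$ be the set of the $d$ homomorphisms of $F$-algebras $E\to\bar F$. An element $\gamma\in E$ acts on $E$ by multiplication, with eigenvalues $\sigma(\gamma)$ for $\sigma\in\Sigma$.

A family $(\gamma_u)_{u\in S}$ in $\mathcal O_E$ is **admissible** if:

* it is continuous in $u$ modulo each power of $\varepsilon$;
* for $\sigma\ne\sigma'$, the number $\operatorname{val}(\sigma(\gamma_u)-\sigma'(\gamma_u))$ is finite and independent of $u$.

Fix such a family. The valuation $N$ of the discriminant of $\gamma_u$ does not depend on $u$. The usual discriminant bound gives
$$\varepsilon^N\mathcal O_E\subset\mathcal O[\gamma_u].\tag{1}$$

### Lattice filtrations

A *lattice filtration* is a decreasing family $L=(L_a)_{a\in\mathbb R}$ of $\mathcal O$-lattices in $E$ with $L_{a+1}=\varepsilon L_a$ and $L_a=\bigcap_{b<a}L_b$. Put $L_{>a}=\bigcup_{b>a}L_b$. Using $\varepsilon$ to identify degrees $a$ and $a+1$, we get a $d$-dimensional graded space
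$$\operatorname{gr}L=\bigoplus_{a\in\mathbb R/\mathbb Z}L_a/L_{>a}.$$

Let $\mathrm{Fl}_x$ be the set of $L$ for which $\operatorname{gr}L$ has type $x$. It depends only on the multiset of the $x_i$ modulo $\mathbb Z$. If we lift a basis of $\operatorname{gr}L$ with degrees $x_i$ to vectors $v_i\in L_{x_i}$, Nakayama's lemma gives
$$L_a=\bigoplus_i\varepsilon^{\lceil a-x_i\rceil}\mathcal O\,v_i.\tag{2}$$

A lattice filtration is a periodic lattice chain with real labels. So the $\mathrm{Fl}_x$ are the partial affine flag varieties, and $\mathrm{Fl}_0$ is the affine Grassmannian. We give $\mathrm{Fl}_x$ the direct limit topology from its *bounded parts* $\{\varepsilon^n\mathcal O_E\subset L_0\subset\varepsilon^{-n}\mathcal O_E\}$, which are projective varieties.

For $s\ge0$, define
$$X(x,s)=\{(u,L)\in S\times\mathrm{Fl}_x:\ \gamma_uL_a\subset L_{a+s}\text{ for all }a\}.$$
The fibers of $X(x,0)\to S$ are the affine Springer fibers of the $\gamma_u$ in $\mathrm{Fl}_x$.

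We check that $X(x,s)$ is a space over $S$. Let $I_\nu$, for $\nu\in\mathbb Z^m$, be the fractional ideals of $\mathcal O_E$, indexed by their valuations. Put
$$K_\nu=\{(u,L)\in X(x,s):\varepsilon^NI_\nu\subset L_0\subset I_\nu\}.\tag{3}$$
Each $K_\nu$ is proper over $S$. By (1) they cover $X(x,s)$: take $I_\nu=\mathcal O_EL_0$. Each bounded part meets only finitely many of them. Hence every union of $K_\nu$'s is closed, the cover is locally finite, and $X(x,s)$ is locally compact Hausdorff.

The spaces $\operatorname{gr}L$ form a graded vector bundle on $X(x,s)$. The $\gamma_u$ induce an endomorphism $\bar\gamma$ of this bundle, of degree $s$.

**Lemma 3.** *Let $T=X(x,s)$. There is $\kappa>0$ such that*
$$X(x+\lambda,s+c)\cong T_{\bar\gamma}(\lambda,\ge c)\quad\text{over }S$$
*whenever $|c|<\kappa$, all $|\lambda_i|<\kappa$, and $s+c\ge0$.*

*Proof.* Choose $\kappa$ so that $3\kappa$ is smaller than every nonzero number $|l+x_i-x_j|$ or $|l+x_i-x_j-s|$ with $l\in\mathbb Z$.

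By (2), a basis $(v_i)$ of $E$ determines filtrations $L'\in\mathrm{Fl}_{x+\lambda}$ and $L\in\mathrm{Fl}_x$, and a $\lambda$-flag $\Phi$ in $\operatorname{gr}L$. Every $L'$ and every pair $(L,\Phi)$ arises in this way. For a jump $a$ of $L$ and $|\mu|\le\kappa$, we have
$$L_a=L'_{a-\kappa},\qquad L_{>a}=L'_{a+\kappa},\qquad(\Phi^\mu)_a=L'_{a+\mu}/L_{>a}.$$
All jumps of $L'$ have the form $a+\mu$. So $L'$ and $(L,\Phi)$ are two labelings of the same lattice chain. This identifies $\mathrm{Fl}_{x+\lambda}$ with the bundle of $\lambda$-flags over $\mathrm{Fl}_x$.

The pair $(u,L')$ lies in $X(x+\lambda,s+c)$ if and only if every term $\varepsilon^lv_i$ occurring in $\gamma_uv_j$ satisfies
$$(l+x_i-x_j-s)+(\lambda_i-\lambda_j-c)\ge0.$$
The second bracket has absolute value less than $3\kappa$. So the inequality says that the first bracket is nonnegative, and that the second is nonnegative whenever the first is zero. These are the conditions $(u,L)\in X(x,s)$ and $\operatorname{ord}_\Phi\bar\gamma\ge c$. ∎

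Call $s\ge0$ a **good level** if $X(x,s)$ is good for all $x$.

**Lemma 4.**

(a) *If $s$ is a good level, then so is every $s'\in[0,s]$ sufficiently close to $s$.*

(b) *If all levels greater than $s$ are good, and $\operatorname{val}\sigma(\gamma_u)>s$ for all $\sigma$ and $u$, then $s$ is a good level.*

*Proof.* Fix $x$ and put $T=X(x,s)$.

(a) For any $\lambda$, rescaling and Lemma 3 give $T_{\bar\gamma}(\lambda,\ge0)\cong X(x+h\lambda,s)$ for small $h>0$. This space is good. By Lemma 2, all the spaces $T_{\bar\gamma}(\lambda,\ge-c)$ with $c\ge0$ are good. By Lemma 3 again, $X(y,s')$ is good for all $(y,s')$ near $(x,s)$ with $0\le s'\le s$. Compactness of $(\mathbb R/\mathbb Z)^d$ finishes the proof.

(b) Let $(u,L)\in T$. For large $n$, the hypothesis and (1) give $\gamma_u^n\in\varepsilon^{\lfloor ns\rfloor+1}\mathcal O[\gamma_u]$. Hence $\gamma_u^nL_a\subset L_{>a+ns}$, and $\bar\gamma$ is nilpotent at $(u,L)$.

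For any $\lambda$, and for small $c>0$ and $h>0$, Lemma 3 gives
$$T_{\bar\gamma}(\lambda,>0)=T_{\bar\gamma}(\lambda,\ge c)\cong X(x+h\lambda,s+hc).$$
This space is good, so $T$ is good by Lemma 1. ∎

## 5. Induction on the rank

**Proposition 5.** *Let $(\gamma_u)$ be admissible, and suppose that $\operatorname{val}\sigma(\gamma_u)\ge s\ge0$ for all $\sigma$ and $u$. Then $s$ is a good level. In particular, $0$ is always a good level.*

*Proof.* We use induction on $d$. If $d=1$, then $X(x,s)=S\times\mathrm{Fl}_x$ and $\mathrm{Fl}_x$ is discrete.

Let $d\ge2$. The scalar $\frac1d\operatorname{tr}\gamma_u$ has valuation at least $s$, so subtracting it from $\gamma_u$ does not change $X(x,s)$. It therefore suffices to show that *every* level is good for a traceless admissible family.

Put
$$r=\min_{\sigma\ne\sigma'}\operatorname{val}(\sigma(\gamma_u)-\sigma'(\gamma_u)),$$
which does not depend on $u$. Since $d\,\sigma(\gamma_u)=\sum_{\sigma'}(\sigma(\gamma_u)-\sigma'(\gamma_u))$, we also have $\min_\sigma\operatorname{val}\sigma(\gamma_u)=r$ for every $u$.

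**Levels above $r$.** If $s>r$, then $X(x,s)$ is empty. Indeed, suppose it contains $(u,L)$, and choose a rational number $k/n\in(r,s]$ with $n>0$. Then $\varepsilon^{-k}\gamma_u^n$ preserves the lattice $L_0$ but has an eigenvalue of negative valuation, which is impossible.

**The level $r$.** Write $r=k/n$ in lowest terms, with $n\ge1$, and expand
$$\sigma(\gamma_u)=b_\sigma(u)\,\varepsilon^r+\text{higher terms}.$$
By admissibility, whether $b_\sigma(u)=b_{\sigma'}(u)$ does not depend on $u$. By the definition of $r$, the $b_\sigma(u)$ are not all equal.

Put $\delta_u=\varepsilon^{-k}\gamma_u^n\in\mathcal O_E$. If $(u,L)\in X(x,r)$, then every $L_a$ is an $\mathcal O[\delta_u]$-module.

Let $\beta_i(u)\in\mathbb C$ be the residue of $\delta_u$ in $E_i$. The automorphism $\tau$ multiplies $\varepsilon^r$ by a primitive $n$-th root of unity. So, as $\sigma$ runs over the embeddings of $E_i$, the number $b_\sigma(u)$ runs over all $n$-th roots of $\beta_i(u)$. Hence whether $\beta_i(u)=\beta_j(u)$ does not depend on $u$. There are two cases.

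*Case 1: the $\beta_i$ are not all equal.* Write $E=E'\times E''$, where $E'$ is the product of the $E_i$ with $\beta_i=\beta_1$.

The ring $\mathcal O[\delta_u]$ is finite over the complete local ring $\mathcal O$. So it is a product of local rings, one for each distinct value $\beta_i(u)$. In particular, it contains the idempotent of $E'$. Thus every $(u,L)\in X(x,r)$ splits as
$$L_a=(L_a\cap E')\oplus(L_a\cap E'').$$

Let $X'$ and $X''$ denote the spaces attached to the components of $\gamma_u$ in $E'$ and $E''$. Direct sum gives a proper continuous bijection, hence a homeomorphism,
$$\coprod_{x',x''}X'(x',r)\times_SX''(x'',r)\ \longrightarrow\ X(x,r).$$
The union is over the finitely many splittings of the multiset $x \bmod \mathbb Z$ into parts of sizes $\dim_FE'$ and $\dim_FE''$. Both component families are admissible, with eigenvalues of valuation at least $r$. By induction and (G2), $X(x,r)$ is good.

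*Case 2: all the $\beta_i$ equal one function $\beta$.* Since the $b_\sigma(u)$ are not all equal, we have $\beta(u)\ne0$ and $n\ge2$. Every eigenvalue of $\gamma_u$ then has valuation exactly $k/n$. So $n$ divides $[E_i:F]$, and the image of each embedding of $E_i$ contains $\varepsilon^{1/n}$.

Choose an embedding $\sigma_i$ of each $E_i$ so that the $b_{\sigma_i}(u)$ have a common value $b(u)$ at one point $u$, and hence at every point. Define $\varpi\in E$ by $\sigma_i(\varpi)=\varepsilon^{1/n}$ for all $i$. Then $F'=\mathbb C((\varpi))$ is a subfield of $E$ that does not depend on $u$, and $\dim_{F'}E=d/n<d$.

Write $\gamma_u=b(u)\varpi^k\eta_u$. Then $\eta_u$ has residue $1$ in every factor, and $\eta_u^n=\delta_u/\beta(u)$. The binomial series shows that $\eta_u^{\pm1}\in\mathcal O[\delta_u]$. For $(u,L)\in X(x,r)$, it follows that
$$\varpi^kL_a=\gamma_uL_a\subset L_{a+k/n}.$$
Choose integers $p>0$ and $p'$ with $pk+p'n=1$. Then $\varpi=(\varpi^k)^p\varepsilon^{p'}$, so $\varpi L_a\subset L_{a+1/n}$. This inclusion is an equality, because
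$$L_{a+1}=\varpi^nL_a\subset\varpi^{n-1}L_{a+1/n}\subset L_{a+1}.$$

Thus $L'_a=L_{a/n}$ is a lattice filtration over $F'$ with $\gamma_uL'_a\subset L'_{a+k}$. Its type $x'$ is determined by $x$. Conversely, every such filtration of type $x'$ gives a point of $X(x,r)$. So $X(x,r)$ is either empty or equal to the space $X(x',k)$ formed over $F'$.

Passing from $F$ to $F'$ replaces $\Sigma$ by a subset and multiplies valuations by $n$. The family therefore remains admissible, and its eigenvalues have valuation $k$. By induction, $X(x,r)$ is good.

**Levels below $r$.** Suppose that some level is not good, and let $s^*\le r$ be the supremum of these levels. Then $s^*$ is good: we have just proved this if $s^*=r$, and Lemma 4(b) gives it if $s^*<r$. By Lemma 4(a), all levels sufficiently close to $s^*$ from below are also good. This contradicts the definition of $s^*$. ∎

## 6. Proof of the Theorem

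It remains to pass from compactly supported to ordinary cohomology, and to join $\gamma$ to $\gamma'$ by an admissible family.

Let $(\gamma_u)$ be admissible, fix $x$, and put $X=X(x,0)$. Let $X^0\subset X$ be the open and closed subspace where $L_0$ has index zero relative to $\mathcal O_E$. Write $X^0_u$ for its fiber over $u$.

Let $\rho_u:\mathbb Z^m\to E^\times$ be homomorphisms that split the valuation map and depend continuously on $u$. Then $\mathbb Z^m$ acts on $X$ by $\nu\cdot(u,L)=(u,\rho_u(\nu)L)$. This shifts the index by $\sum_i\nu_i$, so the stabilizer of $X^0$ is $\Delta=\{\nu:\sum_i\nu_i=0\}$.

**Proposition 6.** *For every subgroup $\Gamma\subset\Delta$ and every commutative ring $A$, the rings $H^*(\rho_u(\Gamma)\backslash X^0_u;A)$ are the stalks of a locally constant sheaf of graded $A$-algebras on $S$.*

*Proof.* The element $\nu$ carries the set $K_{\nu'}$ of (3) onto $K_{\nu+\nu'}$. These sets are proper over $S$ and form a locally finite cover. So the action of $\mathbb Z^m$ is proper, and it is free because $\mathbb Z^m$ is torsion-free. Therefore
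$$q:X^0\to\bar X=\Delta\backslash X^0=\mathbb Z^m\backslash X$$
is a covering with group $\Delta$. The map $\bar\pi:\bar X\to S$ is proper, since $K_0$ surjects onto $\bar X$.

Each $\mathbb Z[\Delta]$-module $M$ defines a local system $\mathcal L_M$ on $\bar X$. We claim that all the sheaves $R^i\bar\pi_*\mathcal L_M$ are locally constant.

For $M=\mathbb Z[\Delta]$ we have $\mathcal L_M=q_!\mathbb Z$. The claim then says that $X^0$ is good, which holds by Proposition 5 and (G2). Since $\bar\pi$ is proper, $R^i\bar\pi_*$ commutes with direct sums, so the claim holds for all projective modules. Every module over the Laurent polynomial ring $\mathbb Z[\Delta]$ has a projective resolution of finite length. The claim follows by long exact sequences.

Now take for $M$ the $A$-algebra of all functions $\Delta/\Gamma\to A$. The fiber $\bar X_u$ is locally a complex variety, hence locally contractible. So $\mathcal L_M|_{\bar X_u}$ is the derived direct image of the constant sheaf $A$ under the covering $\rho_u(\Gamma)\backslash X_u^0\to\bar X_u$. By proper base change, the locally constant sheaf of algebras $\bigoplus_iR^i\bar\pi_*\mathcal L_M$ has stalk
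$$H^*(\bar X_u;\mathcal L_M)=H^*(\rho_u(\Gamma)\backslash X^0_u;A)$$
at $u$. ∎

*Proof of the Theorem.* Number the eigenvalues $z_i$ of $\gamma$ and $z_i'$ of $\gamma'$ so that they give the same permutation $w$ and the same valuations of differences. Put
$$E=\{(y_1,\dots,y_d)\in\bar F^d:\tau(y_i)=y_{w(i)}\text{ for all }i\}.$$
This algebra has one factor $\mathbb C((\varepsilon^{1/e}))$ for each cycle of $w$ of length $e$. The set $\Sigma$ consists of the coordinate projections.

The tuples $z$ and $z'$ lie in $\mathcal O_E$. Multiplication by $z$ has the same squarefree characteristic polynomial as $\gamma$, so the two are conjugate over $F$. The same holds for $z'$ and $\gamma'$. Conjugation identifies the affine Springer fibers up to a shift of the index, which an element of $E^\times$ undoes. We may therefore assume that $\gamma=z$, $\gamma'=z'$ and $\Lambda,\Lambda'\subset E^\times$.

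For $u\in\mathbb C$, put
$$\gamma_u=(1-u)z+uz'.$$
For $i\ne j$, let $r_{ij}=\operatorname{val}(z_i-z_j)=\operatorname{val}(z_i'-z_j')$. The difference of the $i$-th and $j$-th coordinates of $\gamma_u$ has valuation at least $r_{ij}$. Its coefficient of $\varepsilon^{r_{ij}}$ is an affine function of $u$ that is nonzero at $0$ and $1$. So the family is admissible over the complement $S$ of a finite subset of $\mathbb C\setminus\{0,1\}$. This manifold is connected.

Let $\rho_0,\rho_1:\mathbb Z^m\to E^\times$ be the splittings with images $\Lambda$ and $\Lambda'$. Since $\exp:\mathcal O_E\to\mathcal O_E^\times$ is surjective, we can write $\rho_1=\rho_0\exp(g)$ for a homomorphism $g:\mathbb Z^m\to\mathcal O_E$. Put $\rho_u=\rho_0\exp(ug)$.

Apply Proposition 6 and transport along a path from $0$ to $1$ in $S$. The choice $\Gamma=0$ gives the isomorphism for $X^0_\gamma$, and hence for $X_\gamma\cong X_\gamma^0\times\mathbb Z$. The choice $\Gamma=\Delta$ gives the isomorphism for $\Lambda\backslash X_\gamma$. The type $x=0$ is the affine Grassmannian, and the other types give all partial affine flag varieties. ∎
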